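\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}[section]
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\claim}[2]{\medskip\noindent\textit{Claim #1:}\quad #2\par\smallskip}

\title{Short proofs of two theorems on\\ flag-transitive $2$-$(v,k,2)$ designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Devillers, Liang, Praeger and Xia proved that a flag-transitive group of a
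$2$-$(v,k,2)$ design is primitive, and either affine or almost simple, unless the
design is one of two biplanes on $16$ points. We give an elementary proof, covering
the primitive case as well as the imprimitive one. It uses no classification of simple
or $2$-transitive groups, no O'Nan--Scott Theorem and no computer. By counting
transvections we also obtain a much shorter proof, again by hand, of their
determination of the examples with socle $\PSL(n,q)$, $n\geq3$.
\end{abstract}

\section{Introduction}

A \emph{$2$-$(v,k,2)$ design} $\D$ consists of a set $\P$ of $v$ \emph{points} and a
set of $k$-subsets of $\P$, the \emph{blocks}, such that any two points lie in exactly
two blocks. We always assume that $2<k<v$. A group $G$ of permutations of $\P$
preserving the set of blocks is \emph{flag-transitive} if it is transitive on the pairs
$(\alpha,B)$ with $B$ a block and $\alpha\in B$. A primitive group is of
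\emph{affine type} if its socle is elementary abelian, and of \emph{almost simple type}
if its socle is nonabelian simple.

O'Reilly Regueiro~\cite{Re}, for symmetric designs, and Liang and Zhou~\cite{LZ}, for
the others, used the O'Nan--Scott Theorem to show that a point-primitive
flag-transitive group has one of these two types. Imprimitive groups also occur. There
are three $2$-$(16,6,2)$ designs~\cite{Hu}, exactly two of them are flag-transitive,
and both of these admit imprimitive flag-transitive groups~\cite[Section~1.2]{Re}.
Devillers, Liang, Praeger and Xia~\cite{DLPX} completed the picture as follows.

\begin{theorem}\label{Th1}
If $G$ is a flag-transitive group of automorphisms of a $2$-$(v,k,2)$ design $\D$,
then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $G$ is point-imprimitive, and $\D$ is one of the two flag-transitive symmetric
$2$-$(16,6,2)$ designs.
\item $G$ is point-primitive, and its type is affine or almost simple.
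\end{enumerate}
\end{theorem}

Their proof quotes~\cite{LZ,Re} for primitive groups. For imprimitive groups it needs
the nonexistence of a $2$-$(36,8,2)$ design, the list of $2$-transitive groups of
degrees $10$ and $22$, and machine-checked facts about their subgroups. The later
extension to $\lambda\leq4$ in~\cite{DP} quotes Theorem~\ref{Th1}, and the extension to
prime $\lambda$ in~\cite{Mo} builds on~\cite{DP}.

We need none of this. Our main device is that a normal subgroup of $G_\alpha$ has
orbits of a single length on the blocks through $\alpha$. This quickly disposes of the
kernel on a system of imprimitivity, and of all diagonal actions. Product actions are
excluded by observing that a subgroup fixing two points permutes the two blocks through
them. From group theory we use only the textbook facts in Lemma~\ref{groups}. As
in~\cite{DLPX}, the enumeration of the $2$-$(16,6,2)$ designs serves only to name the
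exceptions.

The greater part of~\cite{DLPX} is occupied by the proof of a second theorem.

\begin{theorem}\label{Th2}
If a $2$-$(v,k,2)$ design $\D$ has a flag-transitive group with socle $\PSL(n,q)$,
where $n\geq3$, then up to isomorphism one of the following holds.
\begin{enumerate}[\rm(a)]
\item The points of $\D$ are those of $\PG(n-1,3)$, and the blocks are the lines with
one point removed.
\item The points of $\D$ are those of $\PG(2,2)$, and the blocks are the complements of
the lines.
\end{enumerate}
\end{theorem}

For this theorem we keep the framework of Aschbacher's classes. Our proof, like the
original, depends on the classification of finite simple groups
through~\cite{BHR,Li}. However, one counting lemma, applied to transvections, replaces
the separate constructions of two-point stabilisers and the lemma on parabolic indices
in~\cite{DLPX}. The Niemeyer--Praeger theorem on primitive prime divisors and all the
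\textsc{Magma} computations also become unnecessary.

Several ideas are borrowed. The parameter calculation and the use of Jordan's theorem
in Proposition~\ref{imprim} come from~\cite{DLPX}, and the intersection count which
ends that proof goes back to Hall and Connor~\cite{HC}. The case division in
Proposition~\ref{prim} is the usual first step towards the O'Nan--Scott
Theorem~\cite{LPS}. Counting neighbours in a product action is standard; see
\cite{LZZ,Re}. In Section~\ref{sec4}, the opening of Lemma~\ref{points}, the subdegrees
in Lemmas~\ref{spaces} and~\ref{pairs}, and the plan of Lemma~\ref{rest}
follow~\cite{DLPX}. Lemma~\ref{count} is a variant of the practice,
in~\cite{DLPX,Sa}, of finding short suborbits from elements of small support.

Section~\ref{sec2} contains the tools, and Sections~\ref{sec3} and~\ref{sec4} contain
the two proofs.

\section{Preliminaries}\label{sec2}

Throughout, $G$ is flag-transitive on a $2$-$(v,k,2)$ design $\D$ with $b$ blocks, $r$
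of them through each point, and $\alpha$ is a point. Double counting and Fisher's
inequality give
\[
r(k-1)=2(v-1),\qquad bk=vr,\qquad k\leq r,\qquad\text{and hence}\quad r^2>2v.
\]
Put $\rho=r/\gcd(r,2)$. Then
\begin{equation}\label{basic}
\rho\mid v-1\qquad\text{and}\qquad v<2\rho^2.
\end{equation}

\begin{lemma}\label{local}
Let $\Delta\subseteq\P\setminus\{\alpha\}$ be nonempty.
\begin{enumerate}[\rm(i)]
\item If $\Delta$ is $G_\alpha$-invariant, then each block through $\alpha$ contains
exactly $2|\Delta|/r$ points of $\Delta$. In particular it meets $\Delta$, and $\rho$
divides $|\Delta|$.
\item If $N\trianglelefteq G$, then the $N_\alpha$-orbits on the blocks through
$\alpha$ have a common length $\mu(N)$. If $\Delta$ is $N_\alpha$-invariant, then
$\mu(N)$ divides $2|\Delta|$.
\item If $L\leq G$ fixes two points of a block $B$, then $|L:L_B|\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
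We have $\sum_{B\ni\alpha}|B\cap\Delta|=2|\Delta|$. Parts (i) and (ii) follow, since
$G_\alpha$ is transitive on the blocks through $\alpha$ and normalises $N_\alpha$. In
(iii), $L$ permutes the two blocks through the two points.
\end{proof}

\begin{lemma}\label{count}
Let $S\subseteq G\setminus G_\alpha$ be invariant under conjugation by $G_\alpha$. Then
$\rho$ divides $|S|$. More generally, if $c$ divides the size of every fibre of the map
$g\mapsto\alpha^g$ on $S$, then $\rho$ divides $|S|/c$.
\end{lemma}

\begin{proof}
The map commutes with $G_\alpha$, so the fibre size is constant on each
$G_\alpha$-orbit, and it is zero at $\alpha$. Apply Lemma~\ref{local}(i) to the other
orbits.
\end{proof}

\begin{lemma}\label{square}
If $v=x^2$ and $r=2(x-1)$, then $k=x+2$ and $x\in\{4,6,10,22\}$.
\end{lemma}

\begin{proof}
Here $k-1=2(v-1)/r=x+1$, and $k\leq r$ gives $x\geq4$. Also $k$ divides
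$vr=2x^2(x-1)$, which is $-24$ modulo $x+2$.
\end{proof}

\begin{lemma}\label{groups}
The following hold for finite groups.
\begin{enumerate}[\rm(i)]
\item A nontrivial normal subgroup of a primitive group is transitive. A regular normal
subgroup of a $2$-transitive group is elementary abelian
{\rm\cite[\S\S8, 11]{Wi}}.
\item {\rm(Jordan \cite[Theorem 13.9]{Wi})} A primitive group containing a cycle of
prime length with at least three fixed points contains the alternating group.
\item {\rm(Scott \cite[p.~328]{Sc})} If a subgroup of a direct product of nonabelian
simple groups projects onto each factor, then there is a partition of the factors such
that it is a direct product of full diagonal subgroups, one for each part.
\item {\rm(Burnside \cite[Theorem 7.4.3]{Go})} An abelian self-normalising Sylow
subgroup has a normal complement.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{Th1}}\label{sec3}

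Given the list of $2$-$(16,6,2)$ designs recalled in the introduction, the theorem
follows from the next two propositions.

\begin{proposition}\label{imprim}
If $G$ is point-imprimitive, then $(v,k)=(16,6)$.
\end{proposition}

\begin{proof}
Let $\C$ be an invariant partition into $y>1$ classes of size $x>1$, and let
$\alpha\in\Delta\in\C$. By Lemma~\ref{local}(i), each block through $\alpha$ contains
$e=2(x-1)/r$ further points of $\Delta$. The integer $z=k-1-ye$ equals $2(y-1)/r$, so
it is positive, and $r\geq k>ye>rze/2$. Hence $z=e=1$. Thus $y=x$ and $r=2(x-1)$, and
blocks meet classes in $0$ or $2$ points. By Lemma~\ref{square}, it remains to exclude
$x=2p$ with $p\in\{3,5,11\}$.

Sending a block through $\alpha$ to its second point in $\Delta$ is a
$G_\alpha$-equivariant map onto $\Delta\setminus\{\alpha\}$. So $G_\Delta$ is
$2$-transitive on $\Delta$. Let $K$ be the kernel of $G$ on $\C$. By
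Lemma~\ref{local}(ii), $\mu(K)$ divides both $2(x-1)$ and $2x$, so $\mu(K)\leq2$. The
orbits of $K_\alpha$ on $\Delta\setminus\{\alpha\}$ therefore have length at most $2$.
They have equal length and $x-1$ is odd, so they are trivial. Hence $K$ induces a
semiregular group on $\Delta$. As $x$ is not a prime power, this group is trivial by
Lemma~\ref{groups}(i). This holds for every class, so $K=1$.

Thus $G\leq\Sym_{2p}$ in its action on $\C$. This action is primitive, because by the
first paragraph every nontrivial invariant partition of $\P$ has classes of size
$\sqrt v$. Since $p^2$ divides $v$, the group $G$ contains a Sylow $p$-subgroup of
$\Sym_{2p}$, and so a $p$-cycle. By Jordan's theorem, $G\geq\A_{2p}$. Each block meets
$p+1$ classes, and $G$ is transitive on the sets of $p+1$ classes, so
$\binom{2p}{p+1}$ divides $b$. For $p=3,5,11$ we have $b=45,150,847$ respectively, and
this forces $p=3$.

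Now $k=8$ and $r=10$, and exactly $45/15=3$ blocks $B,B',B''$ meet four given classes.
The group $G_B$ is transitive on $B$ and preserves $B'\cup B''$, so
$|B\cap(B'\cup B'')|$ is $0$ or $8$. On the other hand, as $C$ runs over the $44$
blocks other than $B$, the numbers $i_C=|B\cap C|$ satisfy $\sum i_C=8\cdot9$ and
$\sum i_C(i_C-1)=8\cdot7$. Hence
\[
\sum(i_C-1)(i_C-2)=56-144+88=0.
\]
So every $i_C$ is $1$ or $2$, and $1\leq|B\cap(B'\cup B'')|\leq4$, a contradiction.
\end{proof}

\begin{proposition}\label{prim}
If $G$ is point-primitive, then it is of affine or almost simple type.
\end{proposition}

\begin{proof}
Otherwise the socle is a transitive group $N=T_1\times\dots\times T_m$, with $m\geq2$
and each $T_i$ nonabelian simple. Let $R_i$ be the projection of $N_\alpha$ to $T_i$.
The group $R=R_1\times\dots\times R_m$ contains $N_\alpha$ and is normalised by the
maximal subgroup $G_\alpha$. Hence $R=N$ or $R=N_\alpha$.

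\claim{1}{$R=N_\alpha$.}
Suppose that $R=N$, and apply Lemma~\ref{groups}(iii) to $N_\alpha$. No part is a
singleton, as $N_\alpha$ contains no nontrivial normal subgroup of $N$. So $N_\alpha$
is perfect and meets each $T_i$ trivially, $v\geq60^{m/2}$, and every prime divisor of
$|N|$ divides $v$. Since $\mu(N)$ divides both $|N|$ and $2(v-1)$, it is at most $2$.
As $N_\alpha$ is perfect, $\mu(N)=1$.

Take $1\ne t\in T_1$ and a block $B$ through $\alpha$ and $\alpha^t$. Then $N_B$
contains $N_\alpha$ and $N_\alpha^t$, and hence contains
$[N_\alpha,t]=[T_1,t]=T_1$. It follows that every block is fixed by some $T_i$. A block
through $\alpha$ fixed by $T_i$ contains $\alpha^{T_i}$, so there are at most two of
these for each $i$. Thus $r\leq2m$, and $60^{m/2}\leq v<2m^2$, which is false. This
proves Claim~1.

\medskip
We may now write $\P=\Gamma_1\times\dots\times\Gamma_m$, where $T_i$ acts faithfully
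and transitively on the $i$th coordinate, with $R_i$ the stabiliser of $\alpha_i$, and
fixes the other coordinates. No product of fewer than $m$ of the $T_i$ is transitive.
So $G=NG_\alpha$, and hence $G_\alpha$, permutes the $T_i$ transitively, and the
$\Gamma_i$ have a common size $x\geq5$. Call the $T_i$-orbits \emph{lines of direction
$i$}, and call distinct points \emph{neighbours} if they lie on a line. By
Lemma~\ref{local}(i), each point of a block has exactly $e=2m(x-1)/r$ neighbours in
that block, and the block also contains a point differing from it in every coordinate.
From $r^2>2v$ we get $e^2x^{m-2}<2m^2$. With Lemma~\ref{square}, this shows that
\begin{equation}\label{alt}
e=1,\qquad\text{or}\qquad m=e=2,\quad k=x+2,\quad x\in\{6,10,22\}.
\end{equation}

Write $O^2(L)$ for the subgroup generated by the elements of odd order in a group $L$.
It has no subgroup of index $2$.

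\claim{2}{Each of $R_i$ and $O^2(R_i)$, if nontrivial, fixes only $\alpha_i$ in
$\Gamma_i$.}
For $\beta\in\P$, let $L(\beta)$ be $N_\beta$ or $O^2(N_\beta)$, respectively. If
$L(\alpha)$ fixes $\beta$, then $L(\alpha)\leq L(\beta)$, and these conjugate groups
are equal. The equivalence relation $L(\beta)=L(\gamma)$ is $G$-invariant, and it is
not universal if $L(\alpha)\neq1$. By primitivity $L(\alpha)$ then fixes only $\alpha$.
Since $L(\alpha)$ is the direct product of the groups in question, Claim~2 follows.

\claim{3}{The $R_i$ are $2$-groups.}
If not, then $Q=O^2(R_1)\ne1$. Let $B$ be a block through $\alpha$ and a neighbour of
$\alpha$ in direction $2$. The group $Q$ fixes both points, so it fixes $B$ by
Lemma~\ref{local}(iii). Its orbits on $\Gamma_1\setminus\{\alpha_1\}$ have length at
least $3$. So each $\gamma\in B$ with $\gamma_1\ne\alpha_1$ has at least two neighbours
in $B$ in direction $1$. Such points $\gamma$ exist, and so $m=e=2$. As $G_B$ is
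transitive on $B$, the block $B$ is partitioned into collinear triples, which $G_B$
permutes transitively. Both directions occur, so they occur equally often. But a triple
of direction $2$ must have first coordinate $\alpha_1$, so there is only one. Hence
$k=6$, contrary to~\eqref{alt}. This proves Claim~3.

\medskip
By Claims 2 and 3, either $R_i=1$ and $x\geq60$, or $x$ is odd. So $e=1$
by~\eqref{alt}. Then $G_\alpha$ is transitive on the neighbours of $\alpha$, and the
stabiliser of a line of direction $i$ induces on that line a $2$-transitive group with
normal subgroup $T_i$. By Lemma~\ref{groups}(i), $R_i\neq1$. Thus $R_i$ is a Sylow
$2$-subgroup of $T_i$, it is self-normalising by Claim~2, and its orbits on
$\Gamma_i\setminus\{\alpha_i\}$ have equal length. Also $x\ne5$, as $\A_4$ is not a
$2$-group.

A block $B$ through $\alpha$ is partitioned into pairs of neighbours. We can choose
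$\gamma\in B$ and $i$ so that $\gamma_i\ne\alpha_i$, and neither the pair of $\alpha$
nor that of $\gamma$ has direction $i$. Indeed, if $m\geq3$, take $\gamma$ differing
from $\alpha$ in every coordinate. If $m=2$, then $k=(x+3)/2>4$, so two pairs have the
same direction. By the transitivity of $G_B$ we may assume that one contains $\alpha$,
and we take $\gamma$ in the other.

Now $R_i$ fixes both points in the pair of $\alpha$, so $|R_i:(R_i)_B|\leq2$. Moreover
$(R_i)_B$ fixes $\gamma$, which is the only point of $B$ on its line of direction $i$.
So the $R_i$-orbit of $\gamma_i$, and hence every $R_i$-orbit in $\Gamma_i$, has length
at most $2$. Thus $R_i$ is abelian, and Lemma~\ref{groups}(iv) contradicts the
simplicity of $T_i$.
\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{sec4}

\subsection{Strategy, and the action on projective points}

An imprimitive group in Proposition~\ref{imprim} lies in $\Sym_4\wr\Sym_4$ and so is
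soluble. We therefore work from now on under the following hypothesis.

\begin{hypothesis}
$G$ is point-primitive with socle $X=\PSL(n,q)$, where $n\geq3$ and $q=p^f$ with $p$
prime. We write $V=\mathbb F_q^n$, $H=X_\alpha$, $d=\gcd(n,q-1)$ and
$[j]=(q^j-1)/(q-1)$.
\end{hypothesis}

We have $v=|X:H|$, $|X|>q^{n^2-2}$, $|\mathrm{Out}(X)|=2df$ and $[j]<2q^{j-1}$. By
Aschbacher's theorem, in the form given in~\cite[Theorem 1.2.1]{KL}, the maximal
subgroup $G_\alpha$ belongs to one of the geometric classes $\C_1,\dots,\C_8$ or to the
class $\C_9$ of remaining almost simple subgroups. The descriptions and orders of
geometric subgroups stated below are from~\cite[Chapter~4]{KL}. In class $\C_1$, the
group $G_\alpha$ stabilises a subspace or, when $G$ contains a duality, possibly an
incident or complementary pair of subspaces of dimensions $i$ and $n-i$, with $i<n/2$.

The group $X$ is generated by its $\tau(q)$ transvections, where
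\[
\tau(z)=(z^n-1)(z^{n-1}-1)/(z-1).
\]
They are permuted by $\mathrm{Aut}(X)$, with dualities exchanging centres and axes. For
non-parabolic $H$ we apply Lemma~\ref{count} to a set $S$ of transvections and compare
the result with~\eqref{basic}. We often use that $\rho$ is coprime to $v$. Note also
that $v\ne8$, since $v=8$ would give $(r,k)=(7,3)$ and $k\nmid vr$.

\begin{lemma}\label{points}
If $G_\alpha$ stabilises a $1$-space or a hyperplane, then {\rm(a)} or {\rm(b)} of
Theorem~\ref{Th2} holds.
\end{lemma}

\begin{proof}
By duality, take $\P$ to be the point set of $\PG(n-1,q)$. Let $B_1,B_2$ be the blocks
through two points $\alpha,\beta$ of a line $\ell$.

Suppose that blocks are collinear, so that $k\leq q$. As $X_\ell$ is $3$-transitive on
$\ell$, each triple in $\ell$ lies in $2(k-2)/(q-1)$ blocks. This number is less than
$2$, so it is $1$ and $k=(q+3)/2$. The number of blocks in $\ell$ through $\alpha$ is
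then $2q/(k-1)=4q/(q+1)$. Hence $q=k=3$, and (a) holds.

Otherwise $B_1\cup B_2$ contains the $X_{\alpha\beta}$-orbit $\P\setminus\ell$, so
$2(k-2)\geq v-q-1\geq(v+1)/2$. Thus $v\leq4k-9$ and $k(k-1)\leq2(v-1)\leq8k-20$. This
gives $k\leq5$ and $v\leq11$, whence $v=7$, $k=4$ and $b=7$. The $X$-orbits on $4$-sets
consist of the $7$ complements of lines and the $28$ complements of triangles, so (b)
holds.
\end{proof}

\subsection{The other parabolic subgroups}

Call two $i$-spaces \emph{adjacent} if they meet in an $(i-1)$-space. In an $m$-space,
each $i$-space is adjacent to $q[i][m-i]$ others. For $2\leq i\leq n/2$, the number of
$i$-spaces of $V$ is at least the number $[n][n-1]/(q+1)$ of $2$-spaces.

\begin{lemma}\label{spaces}
$G_\alpha$ is not the stabiliser of an $i$-space with $2\leq i\leq n-2$.
\end{lemma}

\begin{proof}
Suppose that $\P$ is the set of $i$-spaces, where by duality $i\leq n/2$. A block $B$
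through $\alpha$ contains $e=2q[i][n-i]/r$ spaces adjacent to $\alpha$. Since
$r^2>2v>2q^{2i-1}[n-i]^2/(q+1)$, we have
\begin{equation}\label{e}
e^2<2(q+1)[i]^2q^{3-2i}.
\end{equation}
Choose $B$ to contain a space $\gamma$ with $\alpha\cap\gamma=0$. A space $\beta$
adjacent to $\alpha$ determines a hyperplane $\alpha\cap\beta$ of $\alpha$ and a
$1$-space $(\alpha+\beta)/\alpha$ of $V/\alpha$. The $X_{\alpha\gamma}$-orbit of this
pair has length $[i]^2$ or $q^i[i][n-2i]$, according as $\beta\leq\alpha+\gamma$ or
not. Take $\beta\in B$. By Lemma~\ref{local}(iii), the orbit of the pair under the
stabiliser of $B$ in $X_{\alpha\gamma}$ has the same length or exactly half of it. So
$e\geq[i]^2/2$, and~\eqref{e} forces $i=q=2$. The two lengths are then $9$ and
$12[n-4]$, so $e\geq6$. But~\eqref{e} reads $e^2<27$.
\end{proof}

\begin{lemma}\label{pairs}
$G_\alpha$ is not the stabiliser of a pair $U<W$ of dimensions $i$ and $n-i$.
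\end{lemma}

\begin{proof}
Suppose that it is, so $G$ contains a duality. There are $\delta=2q[i][n-2i]$ incident
pairs obtained by replacing one of $U,W$ by an adjacent space, and $\rho\mid\delta$.
The space $W$ has more than $\delta/2$ subspaces of dimension $i$. If $i\geq2$, then
$[n]>8q[n-2i]$ and $[n-1]\geq(q+1)[i]$, so there are more than $4\delta$ choices for
$W$. This gives $v>2\delta^2$, contrary to~\eqref{basic}.

So $i=1$, and $v=[n][n-1]\equiv q+1\pmod{q[n-2]}$. Hence $\rho\mid2q$. As
$v>q^{2n-3}$, \eqref{basic} gives $\rho=2q$, $n=3$ and $q<8$. Since $2q$ divides
$v-1=q(q^2+2q+2)$, the number $q$ is even. Thus $r=4q$, and $(q,k,b)$ is $(2,6,28)$ or
$(4,14,120)$.

Here $\P$ is the set of \emph{chambers} (incident point--line pairs) of $\PG(2,q)$. As
$2\delta/r=1$, each chamber in a block $B$ shares a point or a line with exactly one
other. This divides $B$ into an odd number $k/2$ of couples, permuted transitively by
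$G_B$. So either all couples share points or all share lines. Hence $G_B$ contains no
duality, and there are $b/2$ blocks of each kind.

If $q=4$, then the $X$-orbits on blocks have a common length dividing $60$ and greater
than $1$. This is impossible, as the maximal subgroups of $\PSL(3,4)$ have indices
$21$, $56$, $120$ and $280$ \cite[p.~23]{At}.

If $q=2$, then $G_B$ is a subgroup of $X$ of order $336/28=12$. Take $B$ with three
shared points. The stabiliser of a triangle has order $6$, so these points form a line
$\ell$. By the transitivity of $G_B$, no chamber of $B$ has line $\ell$. So $B$
consists of all six chambers $(P,\ell')$ with $P\in\ell\ne\ell'$. But this set is fixed
by $X_\ell$, which has order $24$.
\end{proof}

\subsection{Direct sums}

\begin{lemma}
$G_\alpha$ is neither the stabiliser of a complementary pair nor a member of $\C_2$.
\end{lemma}

\begin{proof}
Suppose that $H$ is the stabiliser of a decomposition $V=V_1\oplus\dots\oplus V_t$,
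with $\dim V_a=n_a$. Let $S$ consist of the transvections which, for some $a\neq a'$,
have centre in $V_a$ and axis containing all summands except $V_{a'}$. These lie
outside $H$. A duality in $G_\alpha$ exchanges the summands with the sums of $t-1$
summands, so $S$ is $G_\alpha$-invariant. Hence $\rho$ divides
\[
\delta=|S|=\sum_{a\ne a'}(q^{n_a}-1)(q^{n_{a'}}-1)/(q-1).
\]

\textbf{Case 1:} $t=2$, with dimensions $i\leq j$.

If $i=1$, then $\delta=2(q-1)[n-1]$, $v=q^{n-1}[n]$ and $v-1=[n-1](q^n+q-1)$. The last
factor is coprime to $2(q-1)$. So $\rho\mid[n-1]$, and $v>2\rho^2$.

If $i\geq2$, then $v>q^{2ij}/2$ and $\delta<2q^n/(q-1)$, so~\eqref{basic} gives
$q^{ij-n}(q-1)<4$. Thus $(i,j,q)$ is $(2,2,2)$, $(2,2,3)$, $(2,2,4)$ or $(2,3,2)$.
Respectively, $v=280,5265,45696,9920$ and $\gcd(\delta,v-1)=9,16,5,7$. Each contradicts
\eqref{basic}.

\textbf{Case 2:} $t\geq3$, with all dimensions equal to $m$.

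Here $v=|\GL(mt,q)|/(|\GL(m,q)|^t\,t!)$. If $t=3$, then $v>q^{6m^2}/6\geq2\delta^2$
unless $m=1$ and $q\leq3$. In these two cases $(v,\delta)=(28,6)$ or $(234,12)$, so
$\rho\leq3$, again contrary to~\eqref{basic}. For $t\geq4$, passing from $t-1$ to $t$
multiplies $v$ by at least $4^{t-1}/t\geq16$ and $\delta^2$ by at most $4$. Since
$v>\delta^2/2$ whenever $t=3$, we get $v>2\delta^2$ for all $t\geq4$.
\end{proof}

\subsection{Extension fields}

\begin{lemma}
$G_\alpha\notin\C_3$.
\end{lemma}

\begin{proof}
Suppose that $H$ has type $\GL(n/s,q^s)$ with $s$ prime. Then $H$ contains no
transvection, so $\rho$ divides $\tau(q)=[n](q^{n-1}-1)$. Also
\[
sv=\prod_{0<j<n,\ s\nmid j}(q^n-q^j)
\]
is divisible by $q^{n-1}-1$. Hence $\rho\mid s[n]$. Each of the $n-n/s$ factors is at
least $q^{n-1}$, so~\eqref{basic} gives $q^{(n-1)(n-n/s-2)}<8s^3$.

For $n\geq5$ this leaves $(n,s,q)=(5,5,2)$ and $(6,2,2)$. Then
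$(v,s[n])=(64512,155)$ or $(55552,126)$, contrary to~\eqref{basic}.

For $n=4$, the number $v=q^4(q^3-1)(q-1)/2$ is even, and $2(v-1)\equiv2\pmod{q+1}$. So
$\rho$ is coprime to $2(q+1)$ and divides $q^2+1$. But $v>2(q^2+1)^2$.

For $n=3$, the inequality $v<18[3]^2$ gives $q\leq8$, and the values are as follows.
\[
\begin{array}{c|cccccc}
q&2&3&4&5&7&8\\ \hline
v&8&144&960&4000&32928&75264\\
\gcd(3[3],v-1)&7&13&7&93&19&73
\end{array}
\]
As $v\neq8$, \eqref{basic} leaves $q=3$ and $q=5$. If $q=5$, then $(r,k)=(93,87)$ or
$(186,44)$, and $k\nmid vr$. So $q=3$ and $(v,b,r,k)=(144,312,26,12)$. Since
$H=13{:}3$ and $r$ divides $|G_\alpha|$, we have $G=X.2$. Thus $|G_B|=36$ and
$|G_{\alpha B}|=3$ for a block $B$ through $\alpha$.

An element of order $3$ in $H$ is not a transvection, so it has a single Jordan block
and fixes just one of the $52$ chambers of $\PG(2,3)$. Let $F(\alpha)$ be the set of
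chambers arising in this way. It is an orbit of the subgroup of order $13$, which is
regular on projective points and on lines. So $F(\alpha)$ consists of $13$ chambers, no
two sharing a point or a line.

Let $g=1+\nu$ generate $G_{\alpha B}$, and let $\phi$ be its fixed chamber. A Sylow
$3$-subgroup of $G_B$ containing $g$ has order $9$, so it is
$C_X(g)=\{1+a\nu+a'\nu^2\mid a,a'\in\mathbb F_3\}$. Each nonidentity element of this
group determines $\phi$, either as its only fixed chamber or as its centre and axis.
The action of $G_B$ on the four cosets of $C_X(g)$ has a nontrivial kernel, so $G_B$
fixes $\phi$. Thus $G_B$ fixes a unique chamber $\phi(B)$, and $\phi(B)\in F(\beta)$
for all $\beta\in B$. Each chamber equals $\phi(B)$ for $312/52=6$ blocks.

The set $\Omega=\{\beta\in\P\mid\phi\in F(\beta)\}$ has $144\cdot13/52=36$ points. It
contains the six blocks belonging to $\phi$. It misses the $36$ blocks belonging to the
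six other chambers which share a point or a line with $\phi$. So, summing over all
blocks $C$, the numbers $i_C=|C\cap\Omega|$ satisfy
$\sum(i_C-3)^2\geq6\cdot81+36\cdot9=810$. However, $\sum i_C=36\cdot26$ and
$\sum i_C(i_C-1)=2\cdot36\cdot35$ give $\sum(i_C-3)^2=648$, a contradiction.
\end{proof}

\subsection{Subfields and forms}

\begin{lemma}
$G_\alpha$ is neither a member of $\C_5$ nor a unitary member of $\C_8$.
\end{lemma}

\begin{proof}
Suppose otherwise, and write $q=q_0^s$ with $s$ prime, where $s=2$ in the unitary case.
Put $z=q_0$ in the subfield case and $z=-q_0$ in the unitary case. Reading
$\PGL(n,-q_0)$ as $\mathrm{PGU}(n,q_0)$, we have
\[
v=\frac{|\PGL(n,q)|}{c\,|\PGL(n,z)|}>\frac{q_0^{(s-1)(n^2-1)}}{c},
\qquad\text{where }c=\gcd\Bigl(n,\frac{q-1}{z-1}\Bigr).
\]
The group $H$ contains $|\tau(z)|<q_0^{2n-1}/(q_0-1)$ transvections, in sets of $q_0-1$
with the same centre and axis. Let $S$ consist of the transvections outside $H$ which
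share centre and axis with one in $H$. Then $|S|=|\tau(z)|(q-q_0)/(q_0-1)$. As
$p\mid v$, it follows that $\rho$ divides $\tau(z)(q_0^{s-1}-1)/(q_0-1)$.

If $s\geq3$, then~\eqref{basic} gives $q_0^{2n^2-4n-4}(q_0-1)^4<2c\leq2n$. So $n=3$ and
$q_0=2$. But then $c=1$, and the inequality fails.

If $s=2$, then~\eqref{basic} gives $q_0^{n^2-4n+1}(q_0-1)^2<2\gcd(n,z+1)$, so $n=3$.
Now $v=z^3(z^2+1)(z^3+1)/c$ is divisible by $z+1$, so $\rho\mid z^3-1$. But
$v>2(z^3-1)^2$: for $z=2,-2$ we have $v=120,280$, and for $|z|\geq3$ we have
$(z^2+1)/c>3$ and $3z^3(z^3+1)>2(z^3-1)^2$.
\end{proof}

\begin{lemma}
$G_\alpha$ is not an orthogonal or symplectic member of $\C_8$.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $H$ is orthogonal.

Here $q$ is odd, $H$ contains no transvection, and
$|H|=|\mathrm{SO}^\epsilon(n,q)|<q^{n(n-1)/2}$. The group $G_\alpha$ commutes with the
polarity $\perp$. So we may take for $S$ the transvections with a singular centre $P$
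and axis $P^\perp$. Then $|S|$ is the number of nonzero singular vectors, which is less
than $2q^{n-1}$. Now~\eqref{basic} gives $q^{n(n-3)/2}<8$, so $n=3$. In this case
$|S|=q^2-1$ and $dv=q^2(q^3-1)$. Thus $d(v-1)$ is congruent modulo $|S|$ to the
positive integer $q-1-d$. Hence $\rho<q$, whereas $v>2q^2$.

\textbf{Case 2:} $H$ is symplectic, with form $\varphi$.

Every transvection can be written as $w\mapsto w+\varphi(w,u')u$ with
$\varphi(u,u')=0$. It changes the value $\varphi(w,w')$ by
\[
\varphi(w,u)\varphi(w',u')-\varphi(w,u')\varphi(w',u).
\]
So the image of $\alpha$ depends only on $u\wedge u'$, and equals $\alpha$ just when
$u\wedge u'=0$. Each nonzero value of $u\wedge u'$ that occurs comes from
$|\mathrm{SL}(2,q)|/(q-1)=q(q+1)$ transvections. Applying Lemma~\ref{count} to all
$\tau(q)-(q^n-1)$ transvections outside $H$, we see that $\rho$ divides
\[
\delta=(q^n-1)(q^{n-2}-1)/(q^2-1)<\tfrac43q^{2n-4}.
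\]
Also
\[
v=q^{n(n-2)/4}(q^3-1)(q^5-1)\cdots(q^{n-1}-1)/c>q^{n(n-1)/2-2},
\]
where $c=\gcd(n/2,q-1)$. For $n\geq8$ this gives $v>2\delta^2$. For $n=6$ we have
$q^3-1\mid v$, so $\rho\leq(q^3+1)(q^2+1)<2q^5$ and $2\rho^2<q^{13}<v$. For $n=4$ we
have $c(v-1)\equiv-(q^2-q+c)\pmod\delta$, so $\rho\leq q^2-q+c$. Then~\eqref{basic}
forces $q=3$. But here $v=117$ and $\rho$ divides $\gcd(80,116)=4$, again contrary
to~\eqref{basic}.
\end{proof}

\subsection{The remaining classes}

\begin{lemma}\label{rest}
$G_\alpha\notin\C_4\cup\C_6\cup\C_7\cup\C_9$.
\end{lemma}

\begin{proof}
Taking all transvections outside $H$ gives $\rho\leq\tau(q)<2q^{2n-2}$. Hence
\begin{equation}\label{large}
|H|=|X|/v>q^{n^2-4n-1}.
\end{equation}
In $\C_4$ we have $n\geq6$ and $|H|\leq|\PGL(a,q)||\PGL(n/a,q)|<q^{n^2/4+2}$, with
$2\leq a<\sqrt n$. This contradicts~\eqref{large}.

In the other three classes $|H|<q^{3n}$. For $\C_9$ this is
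\cite[Theorem~4.1]{Li}. For $\C_7$ it follows from $|H|\leq|\PGL(m,q)|^t\,t!$, where
$n=m^t$, $m\geq3$ and $t\geq2$. For $\C_6$ it follows from
$|H|\leq t^{2m}|\mathrm{Sp}(2m,t)|<t^{2m^2+3m}$, where $n=t^m$, $t$ is prime and
$t\gcd(2,t)$ divides $q-1$. So $n\leq7$ by~\eqref{large}, which excludes $\C_7$.

The tables for $\mathrm{SL}(n,q)$ in~\cite[Chapter~8]{BHR} give the following for
$\C_6$ and $\C_9$.
\begin{itemize}
\item $n=3$: $H$ is $3^2{:}\mathrm Q_8$ ($q=p\equiv4,7\bmod9$),
$3^2{:}\mathrm{SL}(2,3)$ ($q=p\equiv1\bmod9$), $\PSL(2,7)$
($2\neq q=p\equiv1,2,4\bmod7$), or $\A_6$ ($q=4$, $q=p\geq19$ or $q=p^2\geq49$).
\item $n=4$: $q=p$, and $H$ is $2^4.\A_6$ ($q\equiv5\bmod8$), $2^4.\Sym_6$
($q\equiv1\bmod8$), $\PSL(2,7)$ ($q\geq11$), $\A_7$ ($q=2$ or $q\geq11$), or
$\PSU(4,2)$ ($q\equiv1\bmod6$).
\item $n=5$: $q=p$ is odd and $|H|\leq25920$. If $q=3$, then $H=\mathrm M_{11}$ or
$|H|\leq660$.
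\item $n=6,7$: $|H|<q^{11}$, contrary to~\eqref{large}.
\end{itemize}
Now $r$ divides $|G_\alpha|$, which divides $2df|H|$. So $r^2>2v$ gives
$q^{n^2-2}<2(df)^2|H|^3$, and only the following cases remain.
\[
\begin{array}{c|cccccc}
(n,q)&(3,4)&(3,7)&(4,2)&(4,5)&(4,7)&(5,3)\\ \hline
H&\A_6&3^2{:}\mathrm Q_8&\A_7&2^4.\A_6&\PSU(4,2)&\mathrm M_{11}\\
v&56&26068&8&1259375&89413240&30023136\\
\gcd(2df|H|,v-1)&5&3&7&2&3&5
\end{array}
\]
We know that $v\ne8$, and each of the other columns contradicts~\eqref{basic}.
\end{proof}

The lemmas of this section cover all the classes $\C_1,\dots,\C_9$, and
Theorem~\ref{Th2} follows.

\end{document}
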